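# Determinacy of One-Clock Timed Games with Büchi Objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study timed Büchi–Landweber games. One player chooses letters and delays, the other answers with letters, and the winning set of one of them is given by a nondeterministic timed Büchi automaton. Lasota, Lehaut, Parreaux and Piórkowski (2026) left open whether these games are determined. We show that their determinacy is equivalent to the large cardinal axiom "$0^\sharp$ exists". This holds already for automata with one clock, whichever player owns the automaton. Hence ZFC, if consistent, does not prove that one of the players always has a winning strategy. The proof translates every effectively analytic Gale–Stewart game into a one-clock game, preserving the existence of a winning strategy for each player. We also show that winning strategies may have to be non-hyperarithmetical, and we give an elementary counterexample to a finite-memory theorem stated for these games.

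## 1 Introduction

Synthesis from a specification is usually phrased as a game between a system and its environment. The game is *determined* if one of the players has a winning strategy. Determinacy guarantees that an unrealizable specification is refuted by a single strategy of the environment. For $\omega$-regular specifications it is part of the Büchi–Landweber theorem [BL69].

We consider the real-time version of these games [CLP20, LLPP26]. In each round Timer chooses a letter and a delay, and Monitor answers with a letter. A nondeterministic timed Büchi automaton [AD94] describes the winning set of one player, called the *owner*. Lasota, Lehaut, Parreaux and Piórkowski [LLPP26] prove that the synthesis problems for these games are undecidable with one clock. They treat the two players separately, and state that they do not know whether the games are determined. We know of no earlier answer for any positive number of clocks.

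Three methods have settled such questions for other specifications:

1. Reduce to a finite game, as for deterministic timed specifications [DM02].
2. Show that the winning set is Borel, and apply Martin's theorem [Mar75].
3. Encode arbitrary effectively analytic games, whose determinacy is equivalent to the existence of $0^\sharp$ [Mar70, Har78]. Finkel did this for one-counter and two-tape Büchi automata [Fin13, Fin16]. His results are the closest precedent for ours.

None of these applies directly. Timed automata cannot be determinized, and quantifying over their runs gives only an analytic upper bound. The third method needs a tape whose integrity can be enforced. In the usual encoding each tape cell is repeated once per time unit, and a second clock is used to detect inserted cells. One clock and a Büchi condition can exclude infinitely many insertions [ADOQW08, LW08], but this bounds the tape, and the history of an infinite game needs an unbounded one. Moreover, a single error is harmful in a game, since it may let a player retract a move.

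We overcome these difficulties with two techniques. First, we remove the second clock, in a step that resembles a construction of Chatterjee and Prabhu [CP11]. In the games of [dAFH+03], an extra clock certifies that time diverges, and a player is blamed when it does not. Chatterjee and Prabhu replace this clock by a condition on blame and on the clock predicates that hold infinitely often. Their condition does not agree with divergence on every run, but it yields the same winner. The stabilization of the tape plays a similar role here. We infer it from the history of predicates of a single clock. If the tape fails to stabilize, we assign the blame at the first unstable cell.

Second, we show that the right to retract each move finitely often is worthless under this rule of blame. The argument is of Baire category type.

**Contributions.** For each choice of owner, we translate an effectively analytic game into a one-clock timed game in which each player has a winning strategy exactly when the corresponding original player has one (Theorem 2). It follows that determinacy of timed games, and also of one-clock timed games, is equivalent to the existence of $0^\sharp$ (Theorem 3). Finally, we show that a winning player may have no hyperarithmetical winning strategy (Theorem 4). This conflicts with a theorem of [LLPP26], according to which finite controllers suffice for Monitor when it owns a one-clock condition. Example 2 is a short, direct counterexample to that statement.

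## 2 Timed Games

### 2.1 Timed Automata and Timed Games

We use the definitions of [LLPP26].

**Timed words.** A *timed word* over a finite alphabet is an infinite sequence of *events*. Each event is a letter with a nonnegative rational timestamp, and timestamps are nondecreasing. Time *diverges* if the timestamps are unbounded.

**Timed Büchi automata.** A timed Büchi automaton has finitely many locations, some initial and some accepting, and finitely many clocks and transitions. A transition reads a letter, tests a guard, and resets some clocks to $0$. A guard is a conjunction of comparisons of clocks with natural numbers. Clocks start at $0$ and advance with time. A word is accepted if some run on it from an initial location visits accepting locations infinitely often.

Languages of one-clock automata are closed under finite union, and under intersection with $\omega$-regular conditions on the letters.

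**Games.** A *timed game* consists of finite alphabets $A_T$ and $A_M$, a timed Büchi automaton over $A_T\times A_M$, and an *owner*, who is Timer or Monitor. We call the other player the *adversary*. In each round Timer chooses a letter of $A_T$ and a nonnegative rational delay, and then Monitor chooses a letter of $A_M$. The resulting timed word is a *play*. The owner wins if the automaton accepts the play, and the adversary wins otherwise.

**Strategies and controllers.** A *strategy* gives a player's next move as a function of the history. It is *winning* if the player wins every play consistent with it. A *controller* for Monitor is a deterministic timed automaton, with any finite number of clocks, that reads Timer's moves and outputs Monitor's answers.

### 2.2 Analytic Gale–Stewart Games

Positions in sequences are numbered from $1$, and $X|k$ is the prefix of $X$ of length $k$.

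**Effectively analytic sets.** A set $P\subseteq\{0,1\}^\omega$ is $\Sigma^1_1$, or *effectively analytic*, if there is a decidable prefix-closed set $\mathcal T\subseteq\bigcup_k\{0,1\}^k\times\mathbb N^k$ such that
$$X\in P\iff \exists f\in\mathbb N^\omega\ \forall k\ \ (X|k,f|k)\in\mathcal T .$$
The definition for subsets of $\mathbb N^\omega$ is analogous. This class contains the arithmetical sets and is closed under existential quantification over infinite sequences [Rog67].

**The game $G(P)$.** Two players choose $X(1),X(2),\dots$ in order. Player I chooses at odd positions and player II at even positions. Player I wins if $X\in P$, and player II wins otherwise.

**Theorem 1 ([Mar70, Har78]).** *The following hold in ZFC.*

1. *If $0^\sharp$ exists, then every such game with a $\Sigma^1_1$ winning set is determined, whether the moves are bits or natural numbers.*
2. *There is a $\Sigma^1_1$ set $P_\sharp\subseteq\{0,1\}^\omega$ such that determinacy of $G(P_\sharp)$ implies that $0^\sharp$ exists.*

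We need only two further facts about $0^\sharp$ [Jec03]. It exists if there is a measurable cardinal, and it does not exist in Gödel's constructible universe $L$.

### 2.3 Checkers for Analytic Sets

In this subsection we express membership in a $\Sigma^1_1$ set by an infinite chain of finite computations.

**Checkers.** For a binary word $u$ and $1\le m<|u|$, let $u[m]$ be $u$ with a hat on its $m$-th letter. A *checker* consists of a finite alphabet $\Gamma\supseteq\{0,1,\hat0,\hat1\}$ and regular languages $\mathit{Step}\subseteq(\Gamma\times\Gamma)^*$ and $\mathit{Acc}\subseteq\Gamma^*$. We write $v\vdash v'$ if $|v|=|v'|$ and the word of letter pairs of $v$ and $v'$ is in $\mathit{Step}$. The checker *accepts* $v$ if there is a derivation $v=v_0\vdash\dots\vdash v_h$ with $v_h\in\mathit{Acc}$.

**Lemma 1 (Chains of finite checks).** *From a $\Sigma^1_1$ set $P$ one can compute a checker with the following property. A sequence $X$ is in $P$ iff there are $1\le n_0<n_1<\cdots$ such that the checker accepts $(X|n_j)[n_{j-1}]$ for every $j\ge1$.*

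*Proof.* Let $\mathcal T$ define $P$, and let $\eta_0,\eta_1,\dots$ be a computable enumeration of $\mathbb N^*$. Let $N$ be an oracle Turing machine that halts on every input $(p,q)$ with every oracle $X$, and accepts iff $\eta_q$ properly extends $\eta_p$ and $(X|k,\eta_q)\in\mathcal T$ for $k=|\eta_q|$. Let $\nu(n)$ be the exponent of $2$ in $n$.

Let $K$ be the set of words $u[m]$, with $n=|u|$, such that $N$ with oracle $u$ accepts $(\nu(m),\nu(n))$ within $n$ steps and queries no position beyond $n$. The language $K$ is decidable in linear space. By tape compression, it is decided by a one-tape machine that never leaves its input cells.

Write the configurations of this machine as words of length $n$ over a fresh alphabet. A finite automaton reading letter pairs can recognize both the passage from an input to its initial configuration and one step of the machine. These pairs form $\mathit{Step}$, and the accepting configurations form $\mathit{Acc}$. The resulting checker accepts $u[m]$ iff $u[m]\in K$.

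1. ($\Rightarrow$) Let $f$ witness $X\in P$, and choose $q_j$ with $\eta_{q_j}=f|j$. There are arbitrarily large $n$ with $\nu(n)=q_j$. Choose increasing numbers $n_j$ with $\nu(n_j)=q_j$, such that for $j\ge1$ the number $n_j$ exceeds the running time and all queries of $N$ on $(q_{j-1},q_j)$ with oracle $X$. Then $(X|n_j)[n_{j-1}]\in K$.
2. ($\Leftarrow$) Each sequence $\eta_{\nu(n_j)}$ properly extends the previous one. Since $\mathcal T$ is prefix-closed, their union witnesses $X\in P$. ∎

## 3 One-Clock Games for Analytic Objectives

Fix a $\Sigma^1_1$ set $P$ and its checker. We construct a game $\mathcal G_T(P)$ owned by Timer and a game $\mathcal G_M(P)$ owned by Monitor. In both, the owner represents player I and the adversary represents player II.

In every time unit the players write out a tentative prefix of a play of $G(P)$. The owner also runs the checker on a work track. The adversary may dispute cells that have changed. The owner wins either by a chain of undisputed checks, or by showing that the adversary is responsible for the first cell that never comes to rest.

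### 3.1 Construction of the Games

**Rows and offsets.** Timer's alphabet has the form $\{\#\}\cup C$. An event whose Timer letter is in $C$ is a *cell*. A play is *well-formed* if

- Timer's letters form a word in $(\#C^+)^\omega$,
- the timestamps strictly increase, and
- consecutive occurrences of $\#$ are exactly one time unit apart.

In a well-formed play, *row* $i\ge1$ consists of the cells between the $i$-th and the $(i+1)$-th $\#$. The *offset* of a cell is the time since the preceding $\#$. Let $D_i\subseteq(0,1)$ be the finite set of offsets in row $i$. The $k$-th cell of row $i$ is in *column* $k$, and its offset is $d(i,k)$. The same offset may lie in different columns in different rows.

A well-formed play has

- a *deletion* if $D_i\not\subseteq D_{i+1}$ for some $i$;
- a *stall* if $\max D_i$ is eventually constant;
- a *descent* if one can choose $\delta_i\in D_i$ for all large $i$ so that $\delta_{i+1}\le\delta_i$, with strict inequality infinitely often.

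**Alphabets.** Let $E_{\rm own}=\{0,1\}\times\Gamma\times\Gamma$ and $E_{\rm adv}=\{0,1\}\times\{\mathsf{ok},\mathsf{no}\}$.

| Game | Timer's alphabet | Monitor's alphabet |
|---|---|---|
| $\mathcal G_M(P)$ | $\{\#\}\cup E_{\rm adv}$ | $E_{\rm own}$ |
| $\mathcal G_T(P)$ | $\{\#\}\cup(E_{\rm own}\times\{\mathsf{old},\mathsf{new}\})$ | $E_{\rm adv}\cup\{?_1,?_2,?_3\}$ |

The letters $?_1,?_2,?_3$ are *challenges*. Any other answer to $\#$ is ignored.

**Tables.** A *table* is a well-formed play without challenges. In a table, the cell in row $i$ and column $k$ carries an owner entry $(a(i,k),c(i,k),c'(i,k))$, an adversary bit $b(i,k)$, and a flag. The letters $c$ and $c'$ are the current and next contents of the work track. The cell is *disputed* if its flag is $\mathsf{no}$. Its *value* is
$$\beta(i,k)=\begin{cases}a(i,k)&\text{if $k$ is odd,}\\ b(i,k)&\text{if $k$ is even.}\end{cases}$$
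We put $\beta(i,k)=0$ if the cell does not exist.

Suppose that $i\ge2$ and that rows $i-1$ and $i$ both have a column $k$. In row $i$, this column is

- *fixed* if $d(i,k)=d(i-1,k)$;
- *copied* if $a(i,k)=a(i-1,k)$, $b(i,k)=b(i-1,k)$ and $c(i,k)=c'(i-1,k)$;
- *quiet* if it is fixed, copied and not disputed.

For all other pairs $(i,k)$ none of these properties holds. "Eventually" will always mean "in all but finitely many rows". A table *settles* if every column is eventually quiet. Its *limit* is then the sequence $X$ with $X(k)=\lim_i\beta(i,k)$.

**Blame.** A table *blames the adversary* if there is an offset $\delta$ such that (B1)–(B3) hold for all large $i$, and (B4) holds for infinitely many $i$.

- (B1) $\delta\in D_i$.
- (B2) No cell of row $i$ with offset smaller than $\delta$ is disputed.
- (B3) The owner entries at offset $\delta$ in rows $i-1$ and $i$ have the forms $(a,c,c')$ and $(a,c',c'')$.
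- (B4) The cell at offset $\delta$ in row $i$ is disputed, or its adversary bit differs from the one at offset $\delta$ in row $i-1$.

**Certificates.** A *certificate* in a table consists of offsets $\delta_0<\delta_1<\cdots$ and rows $s_0<s_1<\cdots$ with the following properties.

- (C1) For $j\ge0$ and $s_j\le i\le s_{j+1}$, we have $\delta_j\in D_i$, and no cell of row $i$ with offset at most $\delta_j$ is disputed.
- (C2) For each $j\ge1$ there is $e_j$ with $s_j\le e_j<s_{j+1}$ such that, on the cells with offset at most $\delta_j$:
  - in row $s_j$, the $c'$-word is the word of values with a hat at offset $\delta_{j-1}$;
  - in each row $i$ with $s_j<i\le e_j$, the $c$-word and the $c'$-word are related by $\vdash$;
  - in row $e_j$, the $c'$-word is in $\mathit{Acc}$.

**The winning set of $\mathcal G_M(P)$.** Monitor wins a play iff it is not well-formed, or has a deletion, a stall or a descent, or blames the adversary, or has a certificate.

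**The winning set of $\mathcal G_T(P)$.** Here the automaton must confirm that Timer obeys the format, while its only clock is needed elsewhere. As is usual in reductions to such games (see, e.g., [LLPP26]), we let Monitor point out errors. Every event has three *obligations*.

- (O1) Unless it is the first event, its timestamp exceeds that of the previous event.
- (O2) If it is a $\#$ other than the first event, there is an earlier $\#$, and the most recent one is exactly one time unit earlier.
- (O3) If it is an $\mathsf{old}$ cell, some event is exactly one time unit earlier.

Let $\mathcal B$ be the automaton for "blame or certificate" constructed in the next proof. Timer wins a play iff one of the following holds.

- (T1) There is a challenge, the first challenge $?_h$ is made at an event satisfying obligation (O$h$), and time diverges.
- (T2) There is no challenge, Timer's letters follow the pattern $(\#\,\mathsf{old}^*\,\mathsf{new})^\omega$, and $\mathcal B$ accepts the play.

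**Lemma 2 (One clock suffices).** *There is a one-clock automaton $\mathcal B$ that accepts a table iff the table blames the adversary or has a certificate. The owners' winning sets in both games are accepted by one-clock automata with constants in $\{0,1\}$. In both games, Timer loses every play in which time converges.*

*Proof.* Call the clock $x$. An automaton can *hold* an offset as follows. It resets $x$ at a cell, reads past exactly one $\#$, guesses a cell at which $x=1$, resets $x$ there, and repeats. In a well-formed play, the chosen cells have equal offsets and lie in consecutive rows. Meanwhile the finite control can compare the labels of successive chosen cells. It can also test any regular property of the current row up to the chosen cell. In particular, it knows the parity of the current column.

To recognize blame, the automaton guesses a cell and holds its offset forever. It checks (B2) and (B3) in every later row, and visits an accepting location whenever (B4) holds.

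To recognize a certificate, it guesses $s_0$ and $\delta_0$, and holds $\delta_0$. From row $s_0$ on, it checks that no cell up to the held one is disputed. Suppose that it holds $\delta_{j-1}$ and guesses that the next row is $s_j$. It then proceeds in three stages.

1. In row $s_j$ it checks, cell by cell, that there is no dispute and that $c'$ equals the value. At exactly one cell it instead requires $c'$ to be the value with a hat, and tests $x=1$. At a later cell of the row it ends these checks and resets $x$. The offset of this cell is $\delta_j$.
2. It holds $\delta_j$ and checks $\mathit{Step}$ in the following rows, until it has seen a $c'$-word in $\mathit{Acc}$. It then visits an accepting location.
3. It keeps holding $\delta_j$, ignoring the work track, until it guesses $s_{j+1}$.

On a table, this automaton has an accepting run iff there is a certificate. Let $\mathcal B$ be the union of the two automata. On any word, an accepting run of $\mathcal B$ alternates infinitely often between resetting $x$ and testing $x=1$. So time diverges in every word that $\mathcal B$ accepts.

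Consider $\mathcal G_M(P)$. A failure of well-formedness is a failure of an $\omega$-regular condition, or two consecutive events at distance $0$, or two consecutive $\#$ at a distance other than $1$. Each needs at most one clock. On well-formed plays, the other conditions are recognized as follows.

- For a deletion, reset $x$ at a cell, read events with $x<1$, and then read an event with $x>1$.
- For a stall, hold an offset and check that each held cell is followed immediately by $\#$.
- For a descent, proceed as for holding but with the guard $x\le1$, and require $x<1$ at infinitely many chosen cells.

Every time-convergent play fails to be well-formed, so Monitor wins it.

Consider $\mathcal G_T(P)$. Condition (T2) is the intersection of $\mathcal B$ with an $\omega$-regular condition. For (T1), the automaton guesses $h$. Each obligation needs at most one reset before the challenged event and one test at that event. Afterwards the automaton checks divergence by testing $x\ge1$ and resetting $x$ infinitely often. Both (T1) and (T2) imply divergence. ∎

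### 3.2 Characterizing Settled Plays Without a Second Clock

The automata cannot test whether a table settles. In this subsection we show that this does not matter when the loser of the play follows a simple discipline, which we call honesty.

**Instructions.** An *instruction* is a finite binary word, read as padded with zeros. An honest player uses an instruction $U_i$ in row $i$, and writes the bit $U_i(k)$ in column $k$. The instructions are *$k$-stable* if $U_i(1)\cdots U_i(k)$ is eventually constant.

**Honest timing.** An honest Timer, in either role, plays the $i$-th $\#$ at time $i$. Row $i$ has $i$ cells, with offsets $k/(k+1)$ for $1\le k\le i$. In $\mathcal G_T(P)$ the last cell is $\mathsf{new}$ and the others are $\mathsf{old}$.

Such a play is well-formed and has no deletion or stall. It has no descent, because its offsets are well-ordered. In $\mathcal G_T(P)$ it meets all obligations.

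**The honest adversary.** In row $i$ and column $k$, the honest adversary writes the bit $U_i(k)$. The flag is $\mathsf{ok}$ iff column $k$ is fixed in row $i$ and was copied in row $i-1$. Both facts are known when the flag is chosen, whether the adversary is Timer or Monitor.

In $\mathcal G_T(P)$, the honest adversary also challenges the first event at which an obligation fails, naming a failed obligation. It makes no other challenge. The rule for flags gives:

$(\ast)$ If the adversary is honest, and column $k$ exists and is undisputed in rows $i$ and $i+1$, then it is quiet in row $i$.

**The honest owner.** Before row $i$, the honest owner chooses a word $z_i\in\Gamma^\omega$, starting from $z_0=0^\omega$. In column $k$ it writes $(U_i(k),z_{i-1}(k),z_i(k))$.

To choose these words, it works through a fixed computable list of *tasks* $(m,n)$, in which every pair with $1\le m<n$ occurs infinitely often. Suppose that task $(m,n)$ starts in row $i$, and let
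$$v=\bigl(\beta(i-1,1)\cdots\beta(i-1,n)\bigr)[m].$$
If the checker accepts $v$, take the first accepting derivation $v=v_0\vdash\dots\vdash v_h$ in length-lexicographic order, and put $z_{i+g}=v_g0^\omega$ for $0\le g\le h$. Otherwise the task takes one row, and $z_i=0^\omega$. The next task starts in the following row.

Where these rules prescribe nothing, an honest player uses a fixed default entry. This covers answers to $\#$, and entries written once the history can no longer be extended to a table. An honest Timer always keeps to its timing.

**Lemma 3 (Winning against an honest adversary).** *In either game, suppose that the adversary is honest in a play and that the owner wins it. Then:*

1. *The play is a table.*
2. *If the instructions are $k$-stable, then columns $1,\dots,k$ are eventually quiet.*
3. *If the table settles, then its limit is in $P$.*

*Proof.* We first show that the play is a table accepted by $\mathcal B$, and that it satisfies:

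$(\dagger)$ An offset that occurs in all late rows eventually stays in one column.

In $\mathcal G_M(P)$, both claims follow from honest timing.

In $\mathcal G_T(P)$, Monitor challenges only failed obligations, so (T1) is false and (T2) holds. As there is no challenge, all obligations are met. Hence the play is a table accepted by $\mathcal B$. Suppose that $\delta\in D_i$ for all $i\ge i_0$. For $i>i_0$, a cell of row $i$ with offset below $\delta$ is not last in its row, so it is $\mathsf{old}$. By (O3), its offset is in $D_{i-1}$. Thus $|D_i\cap(0,\delta)|$ is nonincreasing for $i\ge i_0$, which gives $(\dagger)$.

This proves (1). For (2) and (3) there are two cases.

*Case 1: the table blames the adversary at an offset $\delta$.* By $(\dagger)$, the offset $\delta$ eventually stays in some column $k^*$, which is therefore eventually fixed. By (B2) and $(\ast)$, all columns before $k^*$ are eventually quiet.

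Suppose that $b(i,k^*)$ were eventually constant. By (B3), column $k^*$ would be eventually copied, and hence eventually undisputed. This contradicts (B4). So $U_i(k^*)=b(i,k^*)$ changes infinitely often. If the instructions are $k$-stable, then $k<k^*$, which proves (2). The table does not settle, so (3) holds vacuously.

*Case 2: the table has a certificate.* Let $n_j$ be the column of $\delta_j$ in row $s_j$. For $s_j<i\le s_{j+1}$, the cell at offset $\delta_j$ in row $i$ is undisputed, so its column is fixed in that row. By induction on $i$, the offset $\delta_j$ stays in column $n_j$ through row $s_{j+1}$. In that row, $\delta_j<\delta_{j+1}$ gives $n_j<n_{j+1}$.

By (C1) for $j$ and all later indices, columns $1,\dots,n_j$ exist and are undisputed in every row from $s_j$ on. By $(\ast)$, they are quiet in all these rows. Since $n_j\to\infty$, the table settles, which proves (2). Let $X$ be its limit.

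Fix $j\ge1$ and consider the first $n_j$ columns. In row $s_j$ their values form $X|n_j$, so their $c'$-word is $(X|n_j)[n_{j-1}]$. In each later row they are copied, so their $c$-word equals the preceding $c'$-word. By (C2), the $c'$-words of rows $s_j,\dots,e_j$ therefore form an accepting derivation. Lemma 1 gives $X\in P$. ∎

**Lemma 4 (Winning against an honest owner).** *In either game, suppose that the owner is honest in a play and that the adversary wins it. Then:*

1. *The play is a table, and every column is eventually fixed.*
2. *If the instructions are $k$-stable, then columns $1,\dots,k$ are eventually quiet.*
3. *If the table settles, then its limit is not in $P$.*

*Proof.* (1) In $\mathcal G_T(P)$, the honest Timer meets all obligations and lets time diverge. Any challenge would make (T1) true, so there is none. The play is thus a table, and honest timing makes each column eventually fixed.

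In $\mathcal G_M(P)$, the play is well-formed and has no deletion, stall or descent. With no deletion, $D_1\subseteq D_2\subseteq\cdots$. With no stall, $|D_i|\to\infty$. So for each $k$, the $k$-th smallest element $d(i,k)$ of $D_i$ is eventually defined and is then nonincreasing in $i$. With no descent, it is eventually constant.

In both games the owner loses, so the table neither blames the adversary nor has a certificate.

(2) Suppose that some column $k^*\le k$ is not eventually quiet, and take the least one. Let $\delta$ be its eventual offset. For large $i$, condition (B1) holds by (1), and (B2) holds by minimality of $k^*$. Condition (B3) holds because $U_i(k^*)$ is eventually constant and the honest owner always copies the work track.

The column can therefore fail to be quiet in a late row only through a dispute or a change of the adversary bit. So (B4) holds infinitely often, and the table blames the adversary. This is a contradiction.

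(3) Suppose that the limit $X$ is in $P$. Take $n_0<n_1<\cdots$ from Lemma 1, and let $\delta_j$ be the eventual offset of column $n_j$. These offsets increase. Choose $s_0<s_1<\cdots$ such that

- columns $1,\dots,n_j$ are quiet in every row from $s_j$ on, and
- for $j\ge1$, a task $(n_{j-1},n_j)$ starts in row $s_j$.

This is possible because every task recurs. The first requirement gives (C1).

For $j\ge1$, the first $n_j$ values in rows $s_j-1$ and $s_j$ both form $X|n_j$. The task starting in row $s_j$ thus works on $(X|n_j)[n_{j-1}]$, which the checker accepts. The owner writes an accepting derivation of this word, and finishes it before the task in row $s_{j+1}$ starts. This gives (C2). So the table has a certificate, a contradiction. ∎

The next example shows why blame must be assigned at the *first* unstable column.

**Example 1.** Let $P=\{X: X(1)=X(2)\}$. Player II wins $G(P)$. If (B2) were omitted, the owner would nevertheless win the timed game. It plays honestly, writing in column 1 the value that column 2 had in the previous row, and $0$ elsewhere.

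If the adversary changes column 2 infinitely often, it is blamed there. Otherwise the instructions are $k$-stable for all $k$. By Lemma 4, a play won by the adversary would then settle with a limit outside $P$, although this limit has $X(1)=X(2)$. With (B2) in place, the adversary escapes blame in column 2 by disputing the repeated changes in column 1. ∎

### 3.3 Transferring Winning Strategies

We identify the owner with player I and the adversary with player II. Odd columns belong to the former and even columns to the latter. The next two lemmas apply to both timed games and to both players.

**Lemma 5 (From $G(P)$ to the timed games).** *A player who has a winning strategy in $G(P)$ has one in the timed game.*

*Proof.* Let $\tau$ be winning for player $Q$ in $G(P)$. In the timed game, $Q$ plays honestly. In row $i$ it uses the instruction of length $i$ given by
$$U_i(k)=\begin{cases}\tau\bigl(\beta(i-1,1)\cdots\beta(i-1,k-1)\bigr)&\text{if column $k$ belongs to $Q$,}\\0&\text{otherwise.}\end{cases}$$
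Suppose that $Q$ loses a resulting play. Then Lemma 3 or Lemma 4 applies, and the play is a table.

If columns $1,\dots,k-1$ are eventually quiet, then the instructions are $k$-stable. By part (2), column $k$ is then eventually quiet too. By induction, the table settles. Its limit is consistent with $\tau$, so it is won by $Q$ in $G(P)$. This contradicts part (3). ∎

For the converse we must extract irrevocable moves from a strategy that is free to revise them.

**Lemma 6 (From the timed games to $G(P)$).** *A player who has a winning strategy in the timed game has one in $G(P)$.*

*Proof.* Let $\sigma$ be winning for player $Q$ in the timed game, and let the other player be honest. By part (1) of Lemmas 3 and 4, every infinite sequence of instructions produces a table against $\sigma$. The first $i$ rows depend only on the first $i$ instructions. A finite list $p$ of instructions therefore determines rows $1,\dots,|p|$. We call row $|p|$ the *last row of $p$*.

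While playing $G(P)$, player $Q$ constructs bits $h_1,h_2,\dots$ and lists $p_0,p_1,\dots$, where $p_0$ is empty. At position $k$, it first defines $h_k$. If the position belongs to the other player, $h_k$ is that player's move. Otherwise $h_k=0$. A *$k$-extension* of a list is obtained by appending finitely many instructions, possibly none, that all begin with $h_1\cdots h_k$.

*Claim.* There is a proper $k$-extension $p_k$ of $p_{k-1}$ such that column $k$ is quiet in the last row of every $k$-extension of $p_k$.

Suppose not. Starting from $p_{k-1}$, append the instruction $h_1\cdots h_k$. Then pass to a $k$-extension in whose last row column $k$ is not quiet. Repeating these two steps forever gives a $k$-stable sequence of instructions for which column $k$ is not eventually quiet. But $\sigma$ wins the resulting play. This contradicts part (2) of Lemma 3 or Lemma 4, and proves the claim.

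Player $Q$ takes the first such $p_k$ in a fixed enumeration of the lists, and sets
$$X(k)=\beta(|p_k|,k).$$
If position $k$ belongs to $Q$, it plays $X(k)$. If the position belongs to the other player, then $X(k)=h_k$, because the last instruction of $p_k$ begins with $h_1\cdots h_k$. In either case $X(k)$ is the move actually played in $G(P)$. The choices of $Q$ depend only on earlier moves, so they define a strategy.

Consider any play $X$ of this strategy. The union of the lists $p_k$ is an infinite sequence of instructions. Each of its prefixes of length at least $|p_k|$ is a $k$-extension of $p_k$. Hence column $k$ is quiet from row $|p_k|$ on, and the table settles with limit $X$. This table is consistent with $\sigma$, so $Q$ wins it. By part (3) of Lemma 3 or Lemma 4, $Q$ wins $X$ in $G(P)$. ∎

**Theorem 2 (One-clock simulation of analytic games).** *Given a $\Sigma^1_1$ set $P$ and a choice of owner, one can compute a one-clock timed game with constants in $\{0,1\}$ such that:*

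1. *the owner has a winning strategy iff player I has one in $G(P)$;*
2. *the adversary has a winning strategy iff player II has one in $G(P)$;*
3. *Timer loses every play in which time converges.*

*Proof.* Take $\mathcal G_T(P)$ or $\mathcal G_M(P)$, and apply Lemmas 2, 5 and 6. The constructions in Lemmas 1 and 2 are effective. ∎

### 3.4 Determinacy of Timed Games

**Theorem 3 (Determinacy is equivalent to $0^\sharp$).** *The following are equivalent in ZFC.*

1. *$0^\sharp$ exists.*
2. *Every timed game, with any number of clocks and either owner, is determined.*
3. *Every one-clock timed game owned by Timer is determined.*
4. *Every one-clock timed game owned by Monitor is determined.*

*Moreover, for each owner there is a single one-clock game that is determined iff $0^\sharp$ exists.*

*Proof.* (1)$\Rightarrow$(2). Delays are rational, so moves can be coded effectively by natural numbers. The statement that a sequence of transitions is an accepting run on a play is arithmetical in the sequence and the play. The owner's winning set is therefore $\Sigma^1_1$. If Monitor is the owner, give it an ignored initial move, so that it becomes player I. Theorem 1(1) now applies.

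Statement (2) implies (3) and (4). If either $\mathcal G_T(P_\sharp)$ or $\mathcal G_M(P_\sharp)$ is determined, then so is $G(P_\sharp)$ by Theorem 2. Hence $0^\sharp$ exists by Theorem 1(2). This proves (3)$\Rightarrow$(1), (4)$\Rightarrow$(1), and the last assertion. ∎

In $L$, therefore, neither player has a winning strategy in $\mathcal G_T(P_\sharp)$ or in $\mathcal G_M(P_\sharp)$. If ZFC is consistent, it does not prove that one-clock timed games are determined. If ZFC with a measurable cardinal is consistent, then ZFC does not refute this either.

Theorem 3 also holds under the convention that Timer loses whenever time converges. The lower bound is unaffected by Theorem 2(3), and the upper bound is unaffected because divergence is arithmetical.

Both the clock and the Büchi condition are needed. Without clocks, determinacy follows from [BL69]. With co-Büchi acceptance, a run must eventually stay in accepting locations. By König's lemma, a play is then accepted iff some finite run on it has arbitrarily long continuations within accepting locations. This condition is Borel, so such games are determined in ZFC for any number of clocks [Mar75].

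### 3.5 Memory Requirement of Winning Strategies

We finally show that a player who wins may be unable to do so with any effective strategy.

**Theorem 4 (Non-hyperarithmetical strategies are necessary).** *For each choice of owner and each $Q\in\{\text{Timer},\text{Monitor}\}$, there is a one-clock timed game in which $Q$ has a winning strategy, but no hyperarithmetical one.*

*Proof.* By a theorem of Kleene, some computable tree over $\mathbb N$ has an infinite branch but no hyperarithmetical one [Rog67]. Code each branch $f$ as $0^{f(1)}10^{f(2)}1\cdots$. This gives a nonempty arithmetical set $S\subseteq\{0,1\}^\omega$ with no hyperarithmetical member.

Define $P$ so that the player corresponding to $Q$ wins $G(P)$ iff that player's own moves form a member of $S$. Then $P$ is arithmetical, and this player has a winning strategy. By Theorem 2, so does $Q$ in the timed game.

Let $\sigma$ be any winning strategy of $Q$. Play it against the honest player whose instructions are all empty. That player's behavior is computable, so the play is computable from $\sigma$. By Lemma 3 or Lemma 4, the play settles, and the limit values in the columns of $Q$ form a member of $S$. This member is a pointwise limit of a sequence computable from $\sigma$, so it is arithmetical in $\sigma$. Hence $\sigma$ is not hyperarithmetical. ∎

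Controllers are computable. Theorem 4 thus conflicts with the following statement in Section 2 of [LLPP26]: if Monitor owns a one-clock Büchi condition and has a winning strategy, then it has a winning controller. The next example refutes this statement directly. It uses only the notions of row and offset and the simple automata in the proof of Lemma 2.

**Example 2 (A winning strategy without a winning controller).** Both alphabets are $\{\#,0,1\}$. Monitor's answer is read as a prediction of Timer's next letter. Define an *ascent* like a descent, with the inequalities reversed. Monitor is the owner, and wins iff at least one of the following holds.

1. The play is not well-formed.
2. Some cell is not followed, exactly one time unit later, by an event with the same Timer letter.
3. The play has a descent or an ascent.
4. All but finitely many predictions are correct.

The union of these conditions is recognized with one clock, as in Lemma 2. Condition (3) is the known one-clock test for infinitely many insertions [ADOQW08, LW08].

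*Monitor has a winning strategy.* It predicts that each row repeats the previous one. Suppose that (1)–(3) fail. Then $D_1\subseteq D_2\subseteq\cdots$. If $\bigcup_iD_i$ were infinite, it would contain a strictly monotone sequence. Staying at each term until the next one has appeared would give a descent or an ascent. So $D_i$ is eventually constant. Since (2) fails, the rows are eventually identical, and (4) holds.

*Monitor has no winning controller.* Suppose that it has one, with $q$ locations, $r$ clocks and largest constant $c$. For $w\in\{0,1\}^n$, let Timer play $(\#w)^\omega$ with all delays equal to $1/(n+1)$. Conditions (1)–(3) fail, so the predictions are eventually correct.

Choose a $\#$ from which on all predictions are correct, and consider the controller's configuration after the preceding event. Its clock values are multiples of $1/(n+1)$, and values above $c$ are indistinguishable. There are at most $q\,(c(n+1)+2)^r$ such configurations up to this identification.

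The configuration determines $w$: feed the controller $\#$, and then feed it its own predictions, always with delay $1/(n+1)$. Therefore
$$2^n\le q\,(c(n+1)+2)^r\qquad\text{for all }n\ge1,$$
which is impossible. ∎
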